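\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\li}{\mathsf{li}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ve}{\varepsilon}

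\begin{document}
\title[Non-vanishing of $p$-adic regulators]{Non-vanishing of $p$-adic regulators\\ and denominators in Habiro modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\geq2$, $N\geq1$ and $\ve>0$. We prove that among the classes in $K_{2k-1}(\Qb)\otimes\Q$ that are signed sums of $N$ polylogarithm symbols, all but finitely many have non-zero $p$-adic regulator for every $p$ outside a set of primes of upper logarithmic density at most $\ve$. The normalised regulators are non-zero already modulo $p$, and we also prove an algebraic independence statement in bounded degree for several classes.

For $k=2$ it follows that the series in the corresponding Habiro modules have factorially growing denominators. Up to finitely many classes in each rank, the asymptotic series of a Nahm sum at $q=1$ is therefore integral at almost all primes exactly when its Bloch class is torsion. The non-vanishing also applies to all but finitely many hyperbolic $3$-manifolds of bounded volume.
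\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Prologue}

Let $K$ be a number field and $k\geq2$. By Borel's theorem~\cite{Borel}, the complex regulators detect every non-torsion class in $K_{2k-1}(K)$. The $p$-adic regulator
\[
K_{2k-1}(K)\otimes\Q_p\longrightarrow K\otimes\Q_p
\]
is likewise conjectured to be injective. This higher form of Leopoldt's conjecture goes back to Schneider~\cite{Schneider}; see also \cite[Conj.~2.9]{Calegari} and \cite[Conj.~1.2]{Liu}. A much weaker question is also open: does a given non-torsion class have non-zero regulator at infinitely many primes?

For $k=2$ this question underlies the work of Garoufalidis, Scholze, Wheeler and Zagier~\cite{GSWZ}. Their module attached to $\xi\in K_3(K)$ is defined prime by prime through the $p$-adic dilogarithm of $\xi$, which accounts for the denominators of the series of perturbative Chern--Simons theory.

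We answer the question for all but finitely many of the classes that are sums of a given number of symbols. We do so in every weight, and we obtain a set of primes of density close to one. We do not remove the finitely many exceptions, and we prove nothing about a prescribed prime.

\subsection{Denominators in two experiments}

Two computations reported in \cite[Secs.~1.2, 4.3]{GSWZ} show what is at stake. In the perturbative series of the $4_1$ knot, every prime up to $101$ divides the denominator of the hundredth coefficient. In the series of a torsion solution of the Nahm equations of $\bigl(\begin{smallmatrix}8&5\\5&4\end{smallmatrix}\bigr)$, only the primes $2,3,5,19$ occur.

The second behaviour is explained by \cite[Cor.~1.11]{GSWZ}: torsion implies integrality. A converse is noted there for the entire collection of series at all roots of unity. The first experiment, however, concerns the single series at $q=1$. By Theorem~\ref{thm.den} below, new primes keep entering its denominators whenever the normalised regulator is non-zero modulo $p$ for infinitely many $p$.

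\subsection{Bloch groups and their $p$-adic regulators}
\label{sub.bloch}

We use Zagier's description of the higher Bloch groups~\cite{Zagier}, always with rational coefficients. Put $\sum_j\beta_jx^j=2x/(e^{2x}-1)$, and let $\cL_k(z)$ be the real part (for odd $k$) or the imaginary part (for even $k$) of
\[
\sum_{j=0}^{k-1}\beta_j\log^j|z|\,\Li_{k-j}(z).
\]
This is a continuous function on $\PP^1(\CC)$ that vanishes at $0$ and $\infty$.

Spaces $\cP_k$ spanned by symbols $[z]$, $z\in\PP^1(\Qb)$, are defined by induction on $k$. Set $\delta[z]=0$ for $z=0,1,\infty$, and otherwise
\[
\delta[z]=z\wedge(1-z)\in\textstyle\bigwedge^2(\Qb^\times\otimes\Q)\quad(k=2),\qquad
\delta[z]=[z]\otimes z\in\cP_{k-1}\otimes\Qb^\times\quad(k\geq3).
\]
A formal sum $\alpha=\sum n_i[z_i]$ with $n_i\in\Q$ is \emph{closed} if $\delta\alpha=0$. It is zero in $\cP_k$ if it is closed and $\sum n_i\cL_k(\sigma z_i)=0$ for all $\sigma:\Qb\to\CC$. The Bloch group $B_k\subset\cP_k$ consists of the classes of closed sums. It embeds in $K_{2k-1}(\Qb)\otimes\Q$ by \cite{BD,deJeu}. The embedding is onto for $k=2$~\cite{Suslin} and $k=3$~\cite{Goncharov}, and Zagier conjectured this for all $k$.

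The \emph{length} of $\xi\in B_k$ is the least $N$ such that
\begin{equation}
\label{length}
\xi=\pm[z_1]\pm\dots\pm[z_N],\qquad z_i\in\Qb^\times .
\end{equation}
It is finite, because of the distribution relation $[z]=n^{k-1}\sum_{w^n=z}[w]$. That relation also shows that $[1]$ is a rational multiple of $[-1]$.

In terms of Coleman's $p$-adic polylogarithms~\cite{Coleman}, put
\begin{equation}
\label{Dp}
D_p(z)=\sum_{j=0}^{k-2}\frac{(-\log z)^j}{j!}\Li_{k-j}(z)+\frac{k-1}{k!}(-\log z)^{k-1}\Li_1(z).
\end{equation}
For $k=2$ this is the $p$-adic dilogarithm used in~\cite{GSWZ}. Let $\xi=\sum n_i[z_i]$ be closed, with $z_i\in K\smallsetminus\{0,1\}$. Besser and de Jeu \cite[Thm.~1.10, Rems.~1.5, 1.11]{BdJ} prove that, for all but finitely many $p$, the syntomic regulator of $\xi$ is $\pm(k-1)!$ times
\[
D_p(\xi)=\sum n_iD_p(z_i)\in K\otimes\Q_p .
\]
In particular, two expressions for $\xi$ give the same $D_p(\xi)$ for almost all $p$. This element is divisible by $p^k$ for almost all $p$ (Lemma~\ref{lem.local}), and we put
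\[
d_p(\xi)=p^{-k}D_p(\xi)\bmod p\ \in\ \cO_K/p\cO_K .
\]

\subsection{The main theorems}

For unramified $p$ there are $[K:\Q]$ homomorphisms $\sigma:\cO_K\to\Fb$. Let $\theta_p(\xi)$ be the proportion of them for which $\sigma d_p(\xi)=0$. For numbers $\theta_p\in[0,1]$ defined for almost all $p$, put
\[
\langle\theta\rangle=\limsup_{x\to\infty}\frac1{\log x}\sum_{p\leq x}\theta_p\,\frac{\log p}{p}.
\]
By the \emph{density} of a set of primes we mean this average of its indicator function, that is, its upper logarithmic density. The set of all primes has density~$1$. The number $\langle\theta(\xi)\rangle$ does not depend on the choice of $K$.

\begin{theorem}
\label{thm.main}
Fix $k\geq2$, $N\geq1$ and $\ve>0$. All but finitely many $\xi\in B_k$ of length at most $N$ satisfy $\langle\theta(\xi)\rangle\leq\ve$. In particular, each of them has $D_p(\xi)\neq0$ for all $p$ outside a set of density at most $\ve$.
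\end{theorem}

No assumption is made on the field of definition of $\xi$ or on the heights of the $z_i$.

Theorem~\ref{thm.main} is the simplest case of an algebraic independence statement. For $\xi_1,\dots,\xi_r\in B_k$ and $e\geq1$, let $\theta^{(e)}_p(\xi_1,\dots,\xi_r)$ be the maximum, over all non-zero $\Psi\in\Fb[X_1,\dots,X_r]$ of degree at most $e$, of the proportion of $\sigma$ with
\[
\Psi\bigl(\sigma d_p(\xi_1),\dots,\sigma d_p(\xi_r)\bigr)=0 .
\]

\begin{theorem}
\label{thm.ind}
Fix $k,N,r,e$ and $\ve>0$. There are finitely many equations
\[
m_1\xi_1+\dots+m_r\xi_r=\xi_0,\qquad 0\neq m\in\Z^r,\quad \xi_0\in B_k,
\]
with the following property. If $\xi_1,\dots,\xi_r\in B_k$ have length at most $N$ and satisfy none of them, then $\langle\theta^{(e)}(\xi_1,\dots,\xi_r)\rangle\leq\ve$.
\end{theorem}

Taking $e=1$, we see that the $p$-adic regulator is injective on the $\Q_p$-span of such $\xi_1,\dots,\xi_r$ for all $p$ outside a set of density at most $\ve$.

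Heights do not appear in these statements because of the following result. Here $h$ is the absolute logarithmic Weil height.

\begin{theorem}
\label{thm.height}
For every $k$ and $N$ there is a constant $h_0$ such that, if $\xi\in B_k$ has length exactly $N$, then every expression~\eqref{length} satisfies $h(z_i)\leq h_0$ for all $i$.
\end{theorem}

The proof of Theorem~\ref{thm.ind} runs as follows. We attach to a family of sums a system of differential equations that has no first integrals in characteristic zero. Modulo $p$ it acquires first integrals of degree $O(p)$, whose values are the $p$-th powers of the $d_p(\xi_j)$. A polynomial relation among these values makes an interpolation determinant highly divisible by $p$. The gain from $p$ is proportional to $(\log p)/p$, and the sum of these terms diverges. The height of the determinant, on the same scale, is bounded thanks to Theorem~\ref{thm.height}.

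The closest earlier results are very recent. Matsusaka~\cite{Matsusaka} showed that at least one of the generators of $K_5(\Q)\otimes\Q$ and $K_9(\Q)\otimes\Q$ has $d_p\neq0$ for infinitely many $p$, and Bachmann~\cite{Bachmann} proved this for the first of them. Both state their theorems in terms of Bernoulli numbers. The weight one analogue for the Fermat quotient of $2$ is in~\cite{Bachmann}, and with positive density in~\cite{Third}. These proofs also use determinants, but ones adapted to the particular class. We know of no earlier theorem of this kind for a class that is not cyclotomic.

Several of our tools are borrowed. Interpolation determinants are due to Laurent~\cite{Laurent}. Accumulating $\sum(\log p)/p$ from congruences is the principle behind the work of the Chudnovskys~\cite{CC} and Bost~\cite{Bost} on $p$-curvature. Powers of a Frobenius congruence are inserted into a determinant, much as here, in the argument of OpenAI on Landau--Siegel zeros; see~\cite{Banks}. The link between $p$-adic and finite polylogarithms is due to Besser~\cite{Besser}. Our proof of Theorem~\ref{thm.height} follows Habegger~\cite{Habegger} in combining Siu's inequality with the method of Ax~\cite{Ax}. Bounded height for Dehn filling points was studied by Jeon~\cite{Jeon}.

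\subsection{The relation with Habiro modules and Chern--Simons theory}

Now let $k=2$. For $\xi\in K_3(K)$ and $R=\cO_K[1/\Delta_K]$, with $\Delta_K$ a multiple of $6\,\mathrm{disc}(K)$, let $\cH_{R,\xi}$ be the module of \cite[Def.~1.4]{GSWZ}. We may equally use its restriction to roots of unity of order prime to $\Delta_K$. Let $f\in\cH_{R,\xi}$ have a non-zero expansion at $q=1+x$. Dividing that expansion by its leading term, we get a series
\begin{equation}
\label{series}
1+a_1x+a_2x^2+\cdots\ \in\ K[\![x]\!].
\end{equation}
Let $\mathfrak d_n\subset\cO_K$ be the common denominator ideal of $a_1,\dots,a_n$.

\begin{theorem}
\label{thm.den}
For all but finitely many $p$, and all $j\geq1$, the number $p^jj!\,a_{j(p-2)}$ is $p$-integral and
\begin{equation}
\label{cong}
p^j\,j!\;a_{j(p-2)}\equiv\bigl(-d_p(\xi)^p\bigr)^j\pmod p .
\end{equation}
Consequently
\begin{equation}
\label{growth}
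\liminf_{n\to\infty}\ \frac{\log\mathrm N\mathfrak d_n}{[K:\Q]\,\log n!}\ \geq\ 1-\langle\theta(\xi)\rangle .
\end{equation}
\end{theorem}

The power of $p$ in $p^jj!$ is the one in the universal denominator of Garoufalidis and Zagier \cite[Thm.~9.1]{GZ}. By Theorem~\ref{thm.main}, that upper bound is attained at most primes for all but finitely many classes of each length.

A non-degenerate solution $z$ of the Nahm equations of a symmetric integral $N\times N$ matrix $A$ has a class $\xi=\sum[z_i]$ of length at most $N$. Its series $f_{A,z}$ lies in the module of $\xi$, after a square root is adjoined to $K$ \cite[Thm.~5]{GSWZ}.

\begin{corollary}
\label{cor.nahm}
For each $N$ there is a finite set of non-zero classes in $B_2$ such that, for every $(A,z)$ of rank $N$ whose class is not in this set, the following are equivalent:
\begin{itemize}
\item[(a)] the Bloch class of $z$ is torsion;
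\item[(b)] only finitely many primes divide the denominators of the expansion of $f_{A,z}$ in powers of $q-1$.
\end{itemize}
\end{corollary}

\begin{corollary}
\label{cor.hyp}
Fix $V,\ve>0$. For all but finitely many orientable hyperbolic $3$-manifolds of volume at most $V$, the Bloch invariant $\xi$ satisfies $\langle\theta(\xi)\rangle\leq\ve$. In particular, the $p$-adic volume $D_p(\xi)$ is non-zero outside a set of primes of density at most $\ve$.
\end{corollary}

\subsection{Future extensions}

\mbox{}\par
\noindent$\bullet$ {\bf The exceptions.} We expect $\langle\theta(\xi)\rangle=0$ for every $\xi\neq0$. Our determinant needs many Galois conjugates, so it does not reach a fixed class of small degree, such as that of the $4_1$ knot. The proof does not list the exceptions.

\noindent$\bullet$ {\bf A fixed prime.} For a fixed $p$, are there only finitely many classes of length $N$ with zero $p$-adic regulator? An answer would require control of ramification at $p$, which we avoid by taking $p$ large in terms of $\xi$.

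\section{Shortest expressions have bounded height}

In this section we prove Theorem~\ref{thm.height}. We attach a tensor to a formal sum and show that it decides whether the class is constant in a family. We then show that an expression of very large height lies in a constant family, along which one symbol can be moved to $0$.

We write $F^\times_\Q=F^\times\otimes\Q$ additively, and put $X=\PP^1\smallsetminus\{0,1,\infty\}$.

\subsection{The tensor of a formal sum}

For $\alpha=\sum n_i[z_i]$ with $z_i\in F\smallsetminus\{0,1\}$, put
\[
\Theta(\alpha)=\sum n_i\,z_i^{\otimes(k-2)}\otimes\bigl(z_i\wedge(1-z_i)\bigr)\in(F^\times_\Q)^{\otimes k}.
\]
If $F=\Qb$ and $\alpha$ is closed, then $\Theta(\alpha)=0$, as one sees by iterating $\delta$.

More generally, let $\Theta=\sum n_iu_i^{\otimes(k-2)}\otimes(u_i\wedge v_i)$, with $u_i,v_i$ in a finite-dimensional vector space $\Gamma$. We view $\Theta$ as a multilinear form $\Theta(\phi_1,\dots,\phi_{k-2};a,b)$ on $\Gamma^*$. It is symmetric in the $\phi_j$ and alternating in $a,b$. For $k\geq3$ and $\phi'=(\phi_2,\dots,\phi_{k-2})$, expansion gives
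\begin{equation}
\label{cyclic}
\Theta(\phi_1,\phi';a,b)+\Theta(a,\phi';b,\phi_1)+\Theta(b,\phi';\phi_1,a)=0 .
\end{equation}

\begin{lemma}
\label{lem.tensor}
Let $U\subset\Gamma^*$ be a subspace, and suppose that
\begin{itemize}
\item[(i)] $\Theta$ vanishes when all its arguments lie in $U$;
\item[(ii)] for every $\phi\in(\Gamma^*)^{k-2}$, if $\Theta(\phi;\cdot,\cdot)$ vanishes on $U\times U$, then it vanishes on $U\times\Gamma^*$.
\end{itemize}
Then $\Theta\in(U^\perp)^{\otimes k}$.
\end{lemma}

\begin{proof}
We show that $\Theta(\phi;U,\Gamma^*)=0$, by induction on the number of $\phi_j$ outside $U$. If there are none, use (i) and (ii). Otherwise let $\phi_1\notin U$. For $a,b\in U$ the last two terms of~\eqref{cyclic} vanish by induction. So the first vanishes too, and (ii) applies.

Thus $\Theta$ vanishes when one of its last two arguments lies in $U$. By~\eqref{cyclic} it also vanishes when $\phi_1\in U$, and by symmetry when any $\phi_j\in U$.
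\end{proof}

We will use the following standard fact twice.

\begin{lemma}
\label{lem.res}
Let $E/C$ be a finitely generated extension of fields of characteristic zero, with $C$ algebraically closed in $E$. If $f_1,\dots,f_l\in E^\times$ are multiplicatively independent modulo $C^\times$, then no non-trivial $C$-linear combination of the $d\log f_j$ is exact in $\Omega_{E/C}$.
\end{lemma}

\begin{proof}
Suppose that $\sum c_j\,d\log f_j=dG$, and work on a normal projective model of $E/C$. The left side has at most simple poles, so $G$ has no poles and $dG=0$. Taking residues gives $\sum c_j\operatorname{div}(f_j)=0$. These divisors are linearly independent, so all $c_j$ vanish.
\end{proof}

\subsection{Constant families}

The next lemma is a variant of Zagier's criterion for functional equations~\cite{Zagier}, in which constants are ignored.

\begin{lemma}
\label{lem.const}
Let $Y$ be a smooth projective connected curve over $\Qb$ with function field $F$, and let $\alpha=\sum n_i[z_i]$ with $z_i\in F\smallsetminus\{0,1\}$. If $\Theta(\alpha)$ maps to zero in $(F^\times/\Qb^\times)_\Q^{\otimes k}$, then $\alpha(y)=\sum n_i[z_i(y)]\in\cP_k$ is independent of $y\in Y(\Qb)$.
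\end{lemma}

\begin{proof}
Let $\Gamma\subset F^\times_\Q$ be spanned by the $z_i$ and $1-z_i$, and let $\Gamma_0=\Gamma\cap\Qb^\times_\Q$. Then $U=\Gamma_0^\perp$ is spanned by the functionals $\ord_y$. Choose a local parameter at each $y$, and let $\mathrm{sp}_y:\Gamma\to\Qb^\times_\Q$ take the leading coefficient.

Condition (i) of Lemma~\ref{lem.tensor} is our hypothesis. For (ii), note that $\omega=\Theta(\phi;\cdot,\cdot)$ is a combination of the $z_i\wedge(1-z_i)$. If it vanishes on $U\times U$, its contraction with $\ord_y$ lies in $\Gamma_0$, and so equals its own image under $\mathrm{sp}_y$. That image is the tame symbol of $\omega$ at $y$, which is zero. Hence $\Theta(\alpha)\in\Gamma_0^{\otimes k}$.

We now argue by induction on $k$. For $\phi\in\Gamma^*$ put $\alpha_\phi=\sum n_i\phi(z_i)[z_i]$, regarded in weight $k-1$. If $k\geq3$, its tensor lies in $\Gamma_0^{\otimes(k-1)}$, so $\alpha_\phi(y)$ is independent of $y$. When $\phi=\ord_{y_0}$, only $[0]$ and $[\infty]$ occur in $\alpha_\phi(y_0)$. Therefore
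\begin{equation}
\label{alphaphi}
\alpha_\phi(y)=0\quad\text{in }\cP_{k-1}\qquad(\phi\in U,\ y\in Y(\Qb)).
\end{equation}
It follows that $\sum n_i[z_i(y)]\otimes z_i$ is independent of $y$ and lies in $\cP_{k-1}\otimes\Gamma_0$. Applying $\mathrm{sp}_y$, we see that it equals $\delta\alpha(y)$. For $k=2$ we have instead $\delta\alpha(y)=\mathrm{sp}_y\Theta(\alpha)=\Theta(\alpha)$. In both cases $\alpha(y)-\alpha(y')$ is closed.

It remains to show that $\sum n_i\cL_k(z_i)$ is constant on $Y(\CC)$, for any embedding of $\Qb$ in $\CC$. By the differential equation of $\cL_k$ \cite{Zagier,Goncharov}, the form $d\cL_k(z)$ is a combination, with constant coefficients, of
\begin{gather*}
\log^{j-1}|z|\;\cL_{k-j}(z)\,\vartheta(z)\qquad(1\leq j\leq k-2),\\
\log^{k-2}|z|\,\bigl(\log|z|\,\vartheta(1-z)-\log|1-z|\,\vartheta(z)\bigr),
\end{gather*}
where $\vartheta$ is $d\log|\cdot|$ or $d\arg$. At a general algebraic point $y$, and along a tangent vector, $\log|\cdot|$ defines an element of $\Gamma^*_\R$ and $\vartheta$ an element of $U_\R$. Sum over $i$ with the coefficients $n_i$. A form of the second kind gives a value of $\Theta$ with one argument in $U_\R$, which is zero. A form of the first kind gives a combination of the numbers $\cL_{k-j}(\alpha_{\phi_1\cdots\phi_j}(y))$ with $\phi_j\in U$. These vanish by~\eqref{alphaphi}, applied to $\alpha_{\phi_1\cdots\phi_{j-1}}$. Algebraic points are dense and the function is continuous, so it is constant.
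\end{proof}

\subsection{A height inequality}
\label{sub.siu}

Fix $\Qb\subset\CC$. Let $W\subset X^N$ be an irreducible closed subvariety over $\Qb$, with function field $F$. Let $y_n\in W(\Qb)$ be a \emph{generic} sequence, meaning that each proper closed subset contains only finitely many terms. Suppose that $h_n=\sum_ih(z_i(y_n))$ tends to infinity, where the $z_i$ are the coordinates. For $f\in F^\times$ we have $h(f(y_n))=O(h_n)$, so we may put
\[
\|f\|=\lim_n\,h(f(y_n))/h_n
\]
along a fixed non-principal ultrafilter. This extends to a seminorm on $F^\times\otimes\R$, with $\sum_i\|z_i\|=1$. Let $\cN$ be its kernel.

\begin{lemma}
\label{lem.siu}
Let $F_0\subset F$ be a subfield of transcendence degree $g\geq1$ over $\Qb$. Suppose that $\chi_1,\dots,\chi_g\in\cN\cap(F_0^\times\otimes\R)$ satisfy $d\log\chi_1\wedge\dots\wedge d\log\chi_g\neq0$. Then $\|f\|=0$ for all $f\in F_0^\times$.
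\end{lemma}

\begin{proof}
Choose $f_1,\dots,f_l\in F_0^\times$, including $f$, such that $\chi_i=\sum_ja_{ij}f_j$ with $a_{ij}\in\R$. Put $S=\sum\|f_j\|$. For a large integer $Q$ let $\psi_i=\prod_jf_j^{\lfloor Qa_{ij}\rfloor}$. Then $\|\psi_i\|=\|\psi_i-Q\chi_i\|\leq S$.

On a small ball in a complex model of $F_0$, the map $(\log\chi_i)_i$ is biholomorphic, and $Q^{-1}(\log\psi_i)_i$ converges to it uniformly. For large $Q$ the latter map is therefore biholomorphic from a smaller ball onto a set containing a fixed ball. Counting the points of a coset of $2\pi iQ^{-1}\Z^g$ in that ball, we find that the rational map $\psi=(\psi_1,\dots,\psi_g)$ has degree at least $c_1Q^g$. Here and below the $c_i$ are positive and independent of $Q$.

Take a smooth projective model of $F_0$ on which all $f_j$ and $\psi_i$ are morphisms to $\PP^1$. Let $D$ be the sum of the polar divisors of the $\psi_i$, and $E$ the sum of the zero and polar divisors of the $f_j$. Both are nef, $c_2QE-D$ is effective, and $E^g$ does not depend on the model. Hence
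\[
D^g=g!\deg\psi\geq c_1Q^g,\qquad D^{g-1}E\leq(c_2Q)^{g-1}E^g .
\]
Siu's inequality \cite[Thm.~2.2.15]{Laz} says that $D-\kappa E$ is big if $D^g>g\kappa D^{g-1}E$. This holds for $\kappa=\lfloor c_3Q\rfloor$. A multiple of $D-\kappa E$ is then effective, so $\kappa h_E\leq h_D+O(1)$ outside a proper closed subset. The images of the $y_n$ eventually avoid that subset. Dividing by $h_n$ gives $2\kappa S\leq\sum\|\psi_i\|\leq gS$. Taking $Q$ large, we get $S=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.height}}

Deleting the terms $\pm[1]$ from a shortest expression leaves a shortest expression of another class. So we may suppose that no $z_i$ equals $1$.

If the theorem fails, there are a sum $\alpha=\sum_{i=1}^N\pm[z_i]$ with fixed signs and points $y_n\in X^N(\Qb)$ such that $\alpha(y_n)$ is closed, has length $N$, and $h_n\to\infty$. Pass to a subsequence whose Zariski closure $W$ is minimal. Then $W$ is irreducible and the sequence is generic in it, so Section~\ref{sub.siu} applies.

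Let $\Gamma\subset F_\Q^\times$ be spanned by the $z_i$ and $1-z_i$. Let $\cN_n\subset\Gamma$ be the kernel of evaluation at $y_n$, as a map to $\Qb_\Q^\times$. We may assume that the $\cN_n$ converge to a subspace $\cN_\infty$ of $\Gamma_\R$. The seminorms $\chi\mapsto h(\chi(y_n))/h_n$ on $\Gamma$ are uniformly Lipschitz and vanish on $\cN_n$, so $\cN_\infty\subset\cN$. Since $\alpha(y_n)$ is closed, $\Theta=\Theta(\alpha)$ vanishes when all its arguments lie in $\cN_n^\perp$. In the limit,
\begin{equation}
\label{limit}
\Theta\text{ vanishes when all its arguments lie in }\cN_\infty^\perp .
\end{equation}

Put $\widetilde F=\CC(W)$. Let $\cD$ be the space of $\CC$-derivations $\partial$ of $\widetilde F$ with $\partial\log\chi=0$ for all $\chi\in\cN$. Let $C$ be the field of elements killed by $\cD$, and put $F_0=C\cap F$. Then $C$ is algebraically closed in $\widetilde F$, and $F_0$ is algebraically closed in $F$. Finally put
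\[
\cK=\{\chi\in F^\times\otimes\CC:\ \partial\log\chi=0\text{ for all }\partial\in\cD\}\ \supset\ \cN .
\]

\smallskip
\noindent\emph{Step 1. If $\chi_1,\dots,\chi_s\in\cK$ are linearly independent modulo $F_0^\times\otimes\CC$, then the $d\log\chi_i$ are linearly independent over $\widetilde F$ in $\Omega_{\widetilde F/C}$.}

This is Ax's argument. Take a relation $\sum a_i\,d\log\chi_i=0$ with as few terms as possible and with one coefficient equal to $1$. The Lie derivative along $\partial\in\cD$ kills each $d\log\chi_i$, so it produces a shorter relation with coefficients $\partial a_i$. Hence all $a_i$ lie in $C$. Write $\chi_i\equiv\sum_jr_{ij}f_j$ modulo $F_0^\times\otimes\CC$, where $r_{ij}\in\CC$ and the $f_j\in F^\times$ are multiplicatively independent modulo $F_0^\times$, and so also modulo $C^\times$. Lemma~\ref{lem.res} gives $\sum_ia_ir_{ij}=0$ for all $j$. This is impossible, since $(r_{ij})$ has rank $s$.

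\smallskip
\noindent\emph{Step 2. The field $F_0$ has smaller transcendence degree than $F$.}

Let $f\in F_0$. Since $\cD$ kills $f$, the form $df$ is an $\widetilde F$-linear combination of forms $d\log\chi$ with $\chi\in\cN$. We can arrange that some of these $\chi$ lie in $\cN_0=\cN\cap(F_0^\times\otimes\R)$ and that the others are independent modulo $\cN_0$. Passing to $\Omega_{\widetilde F/C}$, Step~1 shows that the others have coefficient zero. So the forms $d\log\chi$ with $\chi\in\cN_0$ span all the $df$ with $f\in F_0$. By Lemma~\ref{lem.siu}, or trivially if $F_0=\Qb$, the seminorm vanishes on $F_0^\times$. Since $\sum\|z_i\|=1$, we have $F_0\neq F$. As $F_0$ is algebraically closed in $F$, the claim follows.

\smallskip
\noindent\emph{Step 3. The image $\overline\Theta$ of $\Theta$ in $(F^\times/F_0^\times)_\Q^{\otimes k}$ is zero.}

Let $\overline\Gamma$ and $\overline\cK\subset\overline\Gamma_\CC$ be the images of $\Gamma$ and $\cK\cap\Gamma_\CC$ modulo $F_0^\times$. We apply Lemma~\ref{lem.tensor} to $\overline\Gamma_\CC$ and $U=\overline\cK^\perp$. Condition (i) follows from~\eqref{limit}, because $\cN_\infty\subset\cK$.

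For (ii), suppose that $\omega=\overline\Theta(\phi;\cdot,\cdot)$ vanishes on $U\times U$. Then $\omega=\sum\chi_i\wedge\psi_i$, where the $\chi_i$ are a basis of $\overline\cK$ and $\psi_i\in\overline\Gamma_\CC$. As $\omega$ is a combination of the $z_j\wedge(1-z_j)$, we have $\sum d\log\chi_i\wedge d\log\psi_i=0$ in $\Omega^2_{\widetilde F/C}$. Contraction with $\partial\in\cD$ gives $\sum(\partial\log\psi_i)\,d\log\chi_i=0$. By Step~1 all $\psi_i$ lie in $\overline\cK$, which proves (ii).

Thus $\overline\Theta\in\overline\cK^{\otimes k}$. Its contraction with any $k-1$ rational functionals lies in $\overline\cK\cap\overline\Gamma$, which is zero by the definition of $F_0$. Hence $\overline\Theta=0$.

\smallskip
To conclude, choose monomials $f_1,\dots,f_s$ in the $z_i$ and $1-z_i$ that span $\Gamma\cap(F_0^\times)_\Q$. By Step~2, every component of every fibre of $(f_1,\dots,f_s):W\to\mathbb G_m^s$ has positive dimension. Take an irreducible curve through $y_n$ in such a fibre, and let $Y$ be its smooth projective model. By Step~3 and Lemma~\ref{lem.const}, we have $\alpha(y_n)=\alpha(y)$ for every $y\in Y(\Qb)$. Some $z_i$ is non-constant on $Y$. At a zero $y$ of this function, $\alpha(y)$ contains the term $[0]=0$, so it has length less than $N$. This is a contradiction. \qed

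\section{The regulator modulo $p$ as a first integral}

We first express $d_p(\xi)^p$ as a rational function of the $z_i$ of degree $O(p)$. We then extend this function to a first integral of a differential system that is defined over $\Z$ and does not depend on $p$.

\subsection{Finite polylogarithms}

Let $\cO$ be the ring of integers of the maximal unramified extension of $\Q_p$. Put $\rho(z)=z/(1-z)$. In characteristic $p$ we use the following normalisation of the finite polylogarithms of Kontsevich and Elbaz-Vincent--Gangl~\cite{EVG}:
\[
\li_0(z)=\rho(z)^p,\qquad \li_j(z)=\frac1{(z-1)^p}\sum_{n=1}^{p-1}\frac{z^n}{n^j}\quad(j\geq1).
\]
For a root of unity $\zeta\in\cO$ other than $1$, and $1\leq j\leq k<p-1$, Besser \cite[Cor.~2.2]{Besser} shows that
\begin{equation}
\label{besser}
p^{-j}\Li_j(\zeta)\in\cO,\qquad\bigl(p^{-j}\Li_j(\zeta)\bigr)^p\equiv\li_j(\zeta)\pmod p .
\end{equation}

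\begin{lemma}
\label{lem.local}
Let $p>k+1$, and let $z$ and $1-z$ be units of $\cO$. Write $\log z=p\lambda$ and $\log(1-z)=p\mu$. Put $b_j(z)=p^{-j}\Li_j(\zeta)$, where $\zeta$ is the root of unity congruent to $z$. Then $D_p(z)\in p^k\cO$, and modulo $p$ we have
\[
b_1(z)\equiv-\mu-\rho(z)\lambda,\qquad p^{-k}D_p(z)\equiv b_k(z)-\frac{(-\lambda)^{k-1}}{k!}\,b_1(z).
\]
\end{lemma}

\begin{proof}
Since $\zeta=ze^{-p\lambda}$, Taylor's formula gives $\Li_j(\zeta)=\sum_{i\geq0}\frac{(-p\lambda)^i}{i!}\Li_{j-i}(z)$. For $j\leq k$ the terms with $i>j$ are divisible by $p^{j+1}$, because $\Li_m(z)\in\cO$ for $m\leq0$. The case $j=1$ is the first congruence. For $j=k$, comparison with~\eqref{Dp} gives
\[
p^kb_k(z)-D_p(z)\equiv\frac{(-p\lambda)^{k-1}}{k!}\bigl(\Li_1(z)-p\lambda\rho(z)\bigr)\pmod{p^{k+1}},
\]
and the last bracket is $pb_1(z)$ modulo $p^2$.
\end{proof}

The Fermat quotient $\lambda$ is not a function of $z$ modulo $p$. For a closed sum it can be eliminated.

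\begin{proposition}
\label{prop.formula}
Let $\xi=\sum_{i=1}^Nn_i[z_i]$ be closed, with $n_i\in\Z$ and $z_i\in K\smallsetminus\{0,1\}$. There are an $N\times N$ matrix $M(Z)$ and a function $\mathsf m(Z)$, with $\mathsf m(z)\neq0$, such that:
\begin{itemize}
\item[(a)] $\mathsf m$ and the entries of $\mathsf mM$ are polynomials of degree at most $N$ in $\rho(Z_1),\dots,\rho(Z_N)$ with integer coefficients;
\item[(b)] for all but finitely many $p$ we have, in $\cO_K/p\cO_K$,
\begin{equation}
\label{formula}
d_p(\xi)^p=\sum_in_i\Bigl(\li_k(z_i)-\frac1{k!}\,\li_1(z_i)\,\bigl(M(z^p)\,\li_1(z)\bigr)_i^{k-1}\Bigr).
\end{equation}
\end{itemize}
Here $z^p$ and $\li_1(z)$ are the vectors with entries $z_i^p$ and $\li_1(z_i)$.
\end{proposition}

\begin{proof}
Let $\gamma_1,\dots,\gamma_s$ be a basis, modulo torsion, of the group generated by the $z_i$ and $1-z_i$. Let $\mathbf A$ and $\mathbf B$ be the integral $N\times s$ matrices of exponents of the $z_i$ and the $1-z_i$ in this basis, and put
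\[
S(Z)=\mathbf B+\operatorname{diag}(\rho(Z_i))\,\mathbf A .
\]
Choose a square submatrix of $S(Z)$ of maximal size that is invertible at $Z=z$, and let $\mathsf m$ be its determinant. Let $J$ be its inverse, padded with zeros to size $s\times N$. Then $SJS=S$ at $Z=z$. The matrix $M=\mathbf AJ$ satisfies (a).

Let $p$ be large, embed $K$ in $\cO[1/p]$, and compute modulo $p$ at $Z=z$. Put $\nu=(p^{-1}\log\gamma_a)_a$. In the notation of Lemma~\ref{lem.local}, we have the vector identities $\lambda=\mathbf A\nu$, $\mu=\mathbf B\nu$ and $b_1=-S\nu$. Consider the polynomial
\[
\Phi(x)=\sum_in_i(\mathbf Ax)_i^{k-1}(Sx)_i,\qquad x\in\Fb^{\,s}.
\]
If $Sx'=0$, then
\[
(\mathbf Ax')_i(Sx)_i=(\mathbf Ax')_i(Sx)_i-(\mathbf Ax)_i(Sx')_i=(\mathbf Ax')_i(\mathbf Bx)_i-(\mathbf Ax)_i(\mathbf Bx')_i .
\]
So the derivative of $\Phi$ in the direction $x'$ is $(k-1)\Theta(x,\dots,x;x',x)$, where $\Theta$ is the tensor of our sum written in the basis $\gamma$. This tensor has integer entries, and they vanish because the sum is closed. Since $\deg\Phi<p$, the polynomial $\Phi$ is invariant under translation by $\ker S$.

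Now $\nu-JS\nu\in\ker S$. In the sum $\sum n_i(-\lambda_i)^{k-1}b_1(z_i)$ we may therefore replace $-\lambda$ by $-\mathbf AJS\nu=Mb_1$. Apply Lemma~\ref{lem.local}, raise to the $p$-th power, and use~\eqref{besser}.
\end{proof}

The coefficients of $M$ can be arbitrarily large. Only its degree will matter.

\subsection{A differential ring without first integrals}
\label{sub.ring}

Fix formal sums
\[
\alpha_j=\sum_{i=1}^{N_j}n_{ji}[z_{ji}],\qquad n_{ji}=\pm1,\quad 1\leq j\leq r,
\]
in the coordinates $z_{ji}$ of $X^{N_1+\dots+N_r}$. Let $W$ be a closed subvariety of this space that is defined and irreducible over $\Q$. Put $F=\Q(W)$, and let $F_c$ be the algebraic closure of $\Q$ in $F$. We call $W$ \emph{free} if the images of $\Theta(\alpha_1),\dots,\Theta(\alpha_r)$ in $(F^\times/F_c^\times)_\Q^{\otimes k}$ are linearly independent. We assume this until the end of Section~\ref{sub.synthesis}. It implies that $g=\dim W\geq1$.

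By the primitive element theorem and a linear change of variables, $F$ is the fraction field of
\[
\cA=\Z[t_1,\dots,t_g,s]/(P_0),
\]
where $P_0$ has total degree $n_0$ and is monic of degree $n_0$ in $s$. Thus $\cA$ is free over $\Z[t]$ with basis $1,s,\dots,s^{n_0-1}$. The \emph{degree} of an element of $\cA$ is the total degree of its expression in this basis. The degree of a product is at most the sum of the degrees.

Choose $0\neq\Delta\in\Z[t]$ such that $\partial P_0/\partial s$ and all $z_{ji}$, $1-z_{ji}$ are units of $\cA[1/\Delta]$, and such that $W^\circ=\operatorname{Spec}\cA[1/\Delta]_\Q$ is an open subset of $W$. The derivations $\partial_a=\partial/\partial t_a$ act on $\cA[1/\Delta]$.

Let $f_1,\dots,f_l$ be monomials in the $z_{ji}$ and $1-z_{ji}$ that form a basis of the group of all such monomials modulo $F_c^\times$. Introduce variables $\ell_1,\dots,\ell_l$ with $d\ell_b=d\log f_b$. There are integral linear forms $u_{ji},v_{ji}$ in the $\ell_b$ with
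\[
du_{ji}=d\log z_{ji},\qquad dv_{ji}=d\log(1-z_{ji}).
\]
Introduce further variables $w_1,\dots,w_r$ with
\[
dw_j=\sum_in_{ji}\,u_{ji}^{k-1}\,d\log(1-z_{ji}).
\]
These rules extend the $\partial_a$ to the ring
\[
\cE=\cA[1/\Delta][\ell,w].
\]
The extensions commute, because $d\log z\wedge d\log(1-z)=0$. Give $\ell_b$ weight $1$ and $w_j$ weight $k$. Then $\partial_a$ lowers the weight of every monomial in $\ell,w$.

\begin{lemma}
\label{lem.noconst}
If $P\in F[\ell,w]$ and $dP=0$, then $P\in F_c$.
\end{lemma}

\begin{proof}
We first claim that if $G\in F[\ell]$ satisfies $dG=\sum_bP_b\,d\log f_b$ with $P_b\in F_c[\ell]$, then $G\in F_c[\ell]$ and $P_b=\partial G/\partial\ell_b$. The operators $\partial/\partial\ell_b$ commute with $d$ on $F[\ell]$. By induction on the degree, all $\partial G/\partial\ell_b$ lie in $F_c[\ell]$. So $G=G_0+G_1$ with $G_0\in F$ and $G_1\in F_c[\ell]$, and
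\[
dG_0=\sum_b\bigl(P_b-\partial G_1/\partial\ell_b\bigr)\,d\log f_b .
\]
The claim follows by applying Lemma~\ref{lem.res} to the coefficient of each monomial in $\ell$. In particular, the lemma holds for $P\in F[\ell]$.

Suppose that $P$ involves $w$. The operators $\partial/\partial w_j$ commute with $d$, so we may assume that $P=\sum c_jw_j-G$, with $c_j,G\in F[\ell]$ and not all $c_j$ zero. Then $dc_j=0$, so $c_j\in F_c$. By the claim, $\sum_{j,i}c_jn_{ji}u_{ji}^{k-1}dv_{ji}$ is exact as a polynomial form in the independent variables $\ell$. Its exterior derivative is $(k-1)\sum c_jn_{ji}u_{ji}^{k-2}du_{ji}\wedge dv_{ji}$. This is $k-1$ times the image of $\sum c_j\Theta(\alpha_j)$, which is non-zero because $W$ is free. This is a contradiction.
\end{proof}

\subsection{First integrals modulo $p$}

Call $y\in W(\Qb)$ a \emph{Bloch point} if every $\alpha_j(y)$ is closed. For such a point we write $\xi_j=\alpha_j(y)$ and $\theta_p^{(e)}(y)=\theta^{(e)}_p(\xi_1,\dots,\xi_r)$.

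\begin{proposition}
\label{prop.integral}
Fix $e$. There is a constant $c$, independent of $y$ and $p$, with the following property. Let $y\in W^\circ(K)$ be a Bloch point, let $p$ be large in terms of $y$ and $K$, and let $0\neq\Psi\in\Fb[X_1,\dots,X_r]$ have degree at most $e$. Then there is $G\in(\cA\otimes\Fb)[\ell,w]$ such that:
\begin{itemize}
\item[(a)] $G$ has weight at most $c$, and its coefficients have degree at most $cp$;
\item[(b)] $G$ is not a zero divisor;
\item[(c)] $\partial_aG=0$ for all $a$;
\item[(d)] $G(\sigma y,0,0)=0$ for every $\sigma:\cO_K\to\Fb$ with $\Psi(\sigma d_p(\xi_1),\dots,\sigma d_p(\xi_r))=0$.
\end{itemize}
\end{proposition}

\begin{proof}
In characteristic $p$, direct differentiation gives $d\,\li_0(z)=0$ and
\[
d\,\li_1(z)=\li_0(z)\,d\log z+d\log(1-z),\qquad d\,\li_m(z)=\li_{m-1}(z)\,d\log z\quad(m\geq2).
\]
Fix $j$ and drop it from the notation. It follows that $d$ kills
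\begin{align*}
I_i&=\li_1(z_i)-u_i\,\li_0(z_i)-v_i,\\
I^*&=\sum_in_i\sum_{m=0}^k\frac{(-u_i)^m}{m!}\,\li_{k-m}(z_i)-\frac{(-1)^{k-1}}{(k-1)!}\,w .
\end{align*}
Indeed, the differential of the inner sum telescopes to $(-u_i)^{k-1}dv_i/(k-1)!$.

Let $M$ and $\mathsf m$ be given by Proposition~\ref{prop.formula} for $\xi_j$, let $I$ be the vector $(I_i)$, and put
\[
\cR_j=I^*-\frac1{k!}\sum_in_i\,I_i\,\bigl(M(z^p)I\bigr)_i^{k-1}.
\]
The entries of $M(z^p)$ are $p$-th powers, so $d\cR_j=0$. By~\eqref{formula}, the value of $\cR_j$ at $(y,0,0)$ is $d_p(\xi_j)^p$. Moreover, $\cR_j$ is a non-zero scalar multiple of $w_j$ plus terms that do not involve $w$.

Let $\Psi'$ be obtained by raising the coefficients of $\Psi$ to the $p$-th power, and put
\[
G=\Delta^{c'p}\,(\mathsf m_1\cdots\mathsf m_r)^{e(k-1)p}\,\Psi'(\cR_1,\dots,\cR_r).
\]
Without the first factor, this is a polynomial of weight at most $ke$ whose coefficients are polynomials of degree $O(p)$ in the $z_{ji}$ and $(1-z_{ji})^{-1}$. The implied constant depends only on $k$, $e$ and the $N_j$. So (a) holds for suitable $c'$ and $c$. Properties (c) and (d) follow from those of the $\cR_j$.

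For (b), order the monomials in $w$ by degree and then lexicographically. The leading coefficient of $G$ is a non-zero scalar times powers of $\Delta$ and the $\mathsf m_j$. Each $\mathsf m_j$ is a non-zero element of $\cA[1/\Delta]$, because $\mathsf m_j(y)\neq0$. It therefore divides a non-zero element of $\Z[t]$. For large $p$ it is not a zero divisor in $\cA[1/\Delta]\otimes\Fb$, which is free over the domain $\Fb[t,1/\Delta]$. This proves (b).
\end{proof}

\section{Interpolation determinants}

We keep the notation of Section~\ref{sub.ring}. We construct a non-zero determinant from the conjugates of a Bloch point and bound its height. We then compare that bound with the divisibility that comes from Proposition~\ref{prop.integral}.

For $P\in\cE$ and $y\in W^\circ(\Qb)$ put
\[
P_y=\sum_{\tau\in\Z_{\geq0}^g}\frac{(\partial^\tau P)(y,0,0)}{\tau!}\,x^\tau\ \in\ \Qb[\![x_1,\dots,x_g]\!].
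\]
The map $P\mapsto P_y$ is a ring homomorphism that takes $\partial_a$ to $\partial/\partial x_a$. Let $V(a,b)$ be the module of elements of $\cA[\ell,w]$ of weight at most $b$ whose coefficients have degree at most $a$. It has a $\Z$-basis of monomials. As $a,b\to\infty$, its rank is asymptotic to a positive constant times $a^gb^{l+r}$. We will use
\[
V=V(LT,L),
\]
where $L$ is a fixed large integer and the integer $T$ tends to infinity.

\subsection{A zero estimate}

We use the theorem of Waldschmidt and Skoda \cite{Waldschmidt,Skoda}: if a finite set in $\CC^g$ lies on no hypersurface of degree less than $D$, then a non-zero polynomial vanishing to order $m$ at all its points has degree at least $mD/g$.

\begin{lemma}
\label{lem.zero}
Fix $L$ and $h_0$. There is a proper closed subset $Z\subset W$, defined over $\Q$, with the following property. Let $y\in(W^\circ\smallsetminus Z)(\Qb)$ have coordinates of height at most $h_0$, and let $\Sigma$ be its Galois orbit. Then for all large $T$ the map
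\[
V\otimes\Qb\longrightarrow\bigoplus_{y'\in\Sigma}\Qb[\![x]\!]/(x)^T,\qquad P\mapsto(P_{y'})_{y'},
\]
is injective.
\end{lemma}

\begin{proof}
Let $m$ be the number of monomials in $\ell,w$ of weight at most $L$, and put $D=2^{m+1}gn_0L$. The polynomials of degree at most $D$ in $t$ that vanish on $t(\Sigma)$ form a subspace defined over $\Q$. It is cut out by at most $\binom{D+g}g$ points of bounded height, so its Pl\"ucker coordinates have bounded height. Hence only finitely many such subspaces occur. Let $Z$ be the union of the zero loci in $W$ of the non-zero ones. For $y\notin Z$, the set $t(\Sigma)$ lies on no hypersurface of degree at most $D$.

The kernel of our map is Galois stable. If it is non-zero, it contains some $0\neq P\in V\otimes\Q$. Order the monomials in $\ell,w$ totally, in a way that refines the weight, and let $P_*\in\cA_\Q$ be the leading coefficient of $P$. Choose $c_1$ and $c_2$ such that each $\Delta^{c_1}\partial_a$ preserves $\cA[\ell,w]$ and raises degrees by at most $c_2$. If $P\notin\cA_\Q$, then Lemma~\ref{lem.noconst}, applied to $P/P_*$, gives an index $a$ with
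\[
P'=\Delta^{c_1}\bigl(P_*\,\partial_aP-P\,\partial_aP_*\bigr)\neq0 .
\]
The leading monomial of $P'$ is smaller than that of $P$. Passing from $P$ to $P'$ changes a degree bound $b$ to $2b+c_2$, and lowers the order of vanishing on $\Sigma$ by at most one.

After at most $m$ steps we reach $0\neq Q\in\cA_\Q$, of degree at most $2^m(LT+c_2)$, that vanishes to order $T-m$ on $\Sigma$. Its norm to $\Q[t]$ is a non-zero multiple of $Q$ of degree at most $n_0\deg Q$. The theorem of Waldschmidt and Skoda gives
\[
2^{m+1}n_0L(T-m)\leq2^mn_0(LT+c_2),
\]
which is false for large $T$.
\end{proof}

\subsection{The size of the entries}

Let $v$ be a place of a number field $E$, with absolute value extending a standard one on $\Q$. For $y\in W^\circ(E)$ put
\[
H_v(y)=\max\bigl(1,|t_1(y)|_v,\dots,|t_g(y)|_v,|s(y)|_v,|\Delta(y)|_v^{-1}\bigr).
\]
Let $\Lambda_T=\operatorname{lcm}(1,\dots,T)$, so that $\log\Lambda_T=O(T)$.

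\begin{lemma}
\label{lem.size}
There is a constant $C$, independent of $y,v,L,T$, such that for every basis monomial $P$ of $V$, the coefficients of $P_y$ of order less than $T$ have absolute value at most
\[
e^{CLT}H_v(y)^{CLT}\quad(v\mid\infty),\qquad |\Lambda_T|_v^{-L}H_v(y)^{CLT}\quad(v\nmid\infty).
\]
\end{lemma}

\begin{proof}
Write $H=H_v(y)$. Each $\partial_a$ sends each of the generators $t,s,1/\Delta,\ell,w$ to a fixed integral polynomial in them. Since $P$ has total degree at most $2LT$, the element $\partial^\tau P$ with $|\tau|<T$ is a polynomial of degree at most $c_1LT$ whose coefficients have absolute sum at most $(c_1LT)^{|\tau|}$. The inequality $(c_1LT)^{|\tau|}/\tau!\leq\exp(gc_1LT)$ settles the infinite places.

Let $v$ be finite, and choose $\varpi$ with $|\varpi|_v=1/H$. For an integer $b$, substitute $t=t(y)+\varpi^{2b}x'$ and $s=s(y)+\varpi^bs'$ in $P_0$, and divide by $\varpi^b(\partial P_0/\partial s)(y)$. The Taylor coefficients of $P_0$ at $y$, and the inverse of $(\partial P_0/\partial s)(y)$, are bounded by a fixed power of $H$. So if $b$ is a large enough constant, the equation becomes $s'=Q(x',s')$, where $Q$ has $v$-integral coefficients and lies in the ideal $(x',s'^2)$. Its formal solution $s'(x')$ is $v$-integral.

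Increasing $b$, we may assume that $\Delta(t)/\Delta(y)$ is a $v$-integral polynomial in $x'$ with constant term $1$. The expansions of $t$, $s$ and $1/\Delta$ in $x'$ then have coefficients bounded by $H$. Increasing $b$ again, the series $\partial\ell_i/\partial x'_a=\varpi^{2b}\partial_a\log f_i$ are $v$-integral. Integration shows that $\Lambda_T\ell_i$ and $\Lambda_T^kw_j$ are $v$-integral modulo $(x')^T$. Hence the coefficients of $P$ in $x'$ of order less than $T$ are at most $|\Lambda_T|_v^{-L}H^{LT}$. Returning to $x=\varpi^{2b}x'$ costs a factor of at most $H^{2bT}$.
\end{proof}

\subsection{Synthesis}
\label{sub.synthesis}

\begin{proposition}
\label{prop.dense}
Let $W$ be free, and fix $e$, $h_0$ and $\ve>0$. The Bloch points $y$ with coordinates of height at most $h_0$ and with $\langle\theta^{(e)}(y)\rangle>2\ve$ lie in a proper closed subset of $W$ defined over $\Q$.
\end{proposition}

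\begin{proof}
Let $c$ be as in Proposition~\ref{prop.integral}. Choose $0<\eta<1/c$ with $(1-c\eta)^{g+l+r}>1-\ve$, and put
\[
V'=V\bigl((1-c\eta)LT,\,(1-c\eta)L\bigr),\qquad n=\operatorname{rank}V,\qquad n'=\operatorname{rank}V'.
\]
If $L$ is large, then $n'\geq(1-\ve)n$ for all $T$. One more lower bound on $L$, independent of $y$, is imposed at the end.

Let $y\in W^\circ\smallsetminus Z$ be a Bloch point with coordinates of height at most $h_0$, where $Z$ is given by Lemma~\ref{lem.zero}. Let $\Sigma$ be its orbit and $E$ the Galois closure of $\Q(y)$, and write $\theta_p=\theta_p^{(e)}(y)$. Let $T$ be large in terms of $y$ and $L$.

Consider the matrix of the map in Lemma~\ref{lem.zero}. Its columns are indexed by the basis of $V$, and its rows by pairs $(y',\tau)$ with $y'\in\Sigma$ and $|\tau|<T$. It has a non-zero $n\times n$ minor $\mathsf D\in E$.

\smallskip
\noindent\emph{Divisibility.} Let $p$ be a prime with $T\leq p\leq\eta LT$, and put $\kappa=\kappa_p=\lfloor\eta LT/p\rfloor$. Then $\kappa\leq\eta L$. Choose $\Psi$ attaining the maximum $\theta_p$, and take $G$ from Proposition~\ref{prop.integral} with $K=E$. Lift it to $\widetilde G\in(\cA\otimes\cO)[\ell,w]$ with the same bounds on degree and weight. By (a), multiplication by $\widetilde G^\kappa$ maps $V'\otimes\cO$ into $V\otimes\cO$. By (b), this map is injective modulo $p$. So $V\otimes\cO$ has a basis of which $n'$ elements are multiples of $\widetilde G^\kappa$.

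Let $\iota:E\to\cO[1/p]$ be an embedding. As $p\geq T$ and $p$ is large, the expansion at $\iota y'$ of any element of $\cE\otimes\cO$ has coefficients in $\cO$ modulo $(x)^T$. Call $y'\in\Sigma$ \emph{marked} if $\widetilde G(\iota y',0,0)\equiv0\pmod p$. At a marked point, (c) shows that the entire expansion of $\widetilde G$ modulo $(x)^T$ is divisible by $p$. That of a multiple of $\widetilde G^\kappa$ is therefore divisible by $p^\kappa$.

Let $n_\iota$ be the number of rows of our minor that belong to marked points. In the new basis, the minor has an $n_\iota\times n'$ block divisible by $p^\kappa$. Every term in the expansion of the determinant takes at least $n_\iota+n'-n$ entries from this block. Hence
\[
v_p(\iota\mathsf D)\geq\kappa\max(0,\,n_\iota-\ve n).
\]
By (d), and because the Galois group is transitive on $\Sigma$, each $y'$ is marked for a proportion at least $\theta_p$ of the embeddings $\iota$. So the average of $n_\iota$ is at least $\theta_pn$. Writing $a^+=\max(a,0)$, we obtain
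\begin{equation}
\label{divisible}
\frac1{[E:\Q]}\sum_\iota v_p(\iota\mathsf D)\geq\kappa_p\,(\theta_p-\ve)^+\,n .
\end{equation}

\smallskip
\noindent\emph{The product formula.} At all other places we expand $\mathsf D$ and use Lemma~\ref{lem.size}. The normalised sum of $\log H_v(y')$ over all $v$ is the height of the point $(t,s,1/\Delta)(y)$, which is bounded in terms of $h_0$. We also have $L\log\Lambda_T=O(LT)$, and $\log n!\leq nLT$ for large $T$. The product formula and~\eqref{divisible} give
\[
\sum_{T\leq p\leq\eta LT}\kappa_p\,(\theta_p-\ve)^+\log p\ \leq\ C_1LT,
\]
where $C_1$ is independent of $y$, $L$ and $T$. Since $\kappa_p\geq\eta LT/(2p)$, it follows that
\[
\sum_{T\leq p\leq\eta LT}(\theta_p-\ve)^+\,\frac{\log p}p\ \leq\ \frac{2C_1}\eta\qquad\text{for all large }T .
\]
The large primes up to $x$ are covered by $\log x/\log(\eta L)+O(1)$ such intervals. Hence
\[
\langle\theta\rangle\leq\ve+\frac{2C_1}{\eta\log(\eta L)} .
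\]
This is at most $2\ve$ once $L$ is large in terms of $C_1$, $\eta$ and $\ve$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm.ind}]
Choose a shortest expression for each $\xi_j$. Deleting its terms $\pm[1]$ changes $\xi_j$ by one of finitely many classes. It changes $d_p(\xi_j)$ by an element of $\mathbb F_p$, and such a translation does not affect $\theta_p^{(e)}$. So we may assume that there are no such terms. There are finitely many choices of lengths and signs, and we fix one. This gives formal sums $\alpha_1,\dots,\alpha_r$ as in Section~\ref{sub.ring}.

Consider the Bloch points $y\in X^{N_1+\dots+N_r}(\Qb)$ for which each $\alpha_j(y)$ is a shortest expression and $\langle\theta^{(e)}(y)\rangle>\ve$. By Theorem~\ref{thm.height} they have bounded height. Their Zariski closure over $\Q$ has finitely many irreducible components, and they are dense in each. By Proposition~\ref{prop.dense}, applied with $\ve/2$, no component $W$ is free.

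For each $W$ there is thus a vector $0\neq m\in\Z^r$ such that the tensor of $\sum m_j\alpha_j$ vanishes modulo constants. Any two points of a geometric component of $W$ lie on an irreducible curve in that component. By Lemma~\ref{lem.const}, the function $y\mapsto\sum m_j\alpha_j(y)$ is constant on each geometric component. The resulting equations are the ones required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Take $r=e=1$. We have $\theta_p(\xi)\leq\theta_p^{(1)}(\xi)$, and each equation $m\xi=\xi_0$ has just one solution in $B_k$. If $D_p(\xi)=0$, then $\theta_p(\xi)=1$, which gives the last assertion.
\end{proof}

\section{Denominators in Habiro modules}

In this section $k=2$. We prove Theorem~\ref{thm.den} and the two corollaries.

We use the following facts from \cite[Thms.~1, 10 and Defs.~1.3, 3.9]{GSWZ}. Let $p\nmid\Delta_K$, put $R_p=R\otimes\Z_p$ and $K_p=R_p[1/p]$, and let $\varphi$ be the Frobenius of $R_p$. The expansion at $q=1+x$ of any element of $\cH_{R,\xi}$ lies in $R_p[\![x]\!]\,\psi$, where $\psi\in1+xR_p+x^2K_p[\![x]\!]$ is a series for which $\log\widehat\psi=D_p(\xi)/\log q+\log\psi$ satisfies
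\begin{equation}
\label{dwork}
\varphi\log\widehat\psi(q^p)-p\log\widehat\psi(q)\in\frac px\,R_p[\![x]\!].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.den}]
Let $p$ be large, so that in particular the leading coefficient of $f$ at $q=1$ is a unit of $R_p$. Then the series~\eqref{series} is $\psi$ times an element of $1+xR_p[\![x]\!]$.

Put $\varrho=1/(p-2)$. For a power series $\sum b_nx^n$ over $K_p$, define its valuation to be $\inf_n(v_p(b_n)+n\varrho)$, where $v_p$ is the least valuation at a prime above $p$. We write $O(a)$ for a series of valuation at least $a$. In $(\log q)/x=\sum_{n\geq0}(-x)^n/(n+1)$, the terms with $n=1$ and $n=p-1$ have valuation $\varrho$. All other non-constant terms have valuation at least $2\varrho$. Hence
\[
\frac1{\log q}-\frac1x=\frac12-\frac{x^{p-2}}p+O(\varrho).
\]

Put $G=\log\psi$ and $c=p^{-2}\varphi D_p(\xi)-D_p(\xi)$, so that $c\equiv d_p(\xi)^p\pmod p$. Let $\mathsf F$ be the operator $G(q)\mapsto p^{-1}\varphi G(q^p)$. By~\eqref{dwork}, the series $G-\mathsf FG$ differs from $c/\log q$ by an element of $x^{-1}R_p[\![x]\!]$. It has neither a polar nor a constant term, so
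\[
G-\mathsf FG=-c\,x^{p-2}/p+O(\varrho).
\]
The polynomial $(1+x)^p-1$ has valuation $1+\varrho$. The linear term of $G$ is integral, so both it and its image under $\mathsf F$ are $O(\varrho)$. On $x^2K_p[\![x]\!]$ the operator $\mathsf F$ raises valuations by at least $1$. Inverting $1-\mathsf F$ there, modulo each power of $x$, gives $G=-cx^{p-2}/p+O(\varrho)$.

Since $\varrho>1/(p-1)$, we have $\exp O(\varrho)=1+O(\varrho)$. Therefore
\[
1+\sum_{n\geq1}a_nx^n=\exp\Bigl(-\frac{cx^{p-2}}p\Bigr)\Bigl(1+\sum_{n\geq1}b_nx^n\Bigr),\qquad v_p(b_n)\geq-(n-1)\varrho .
\]
As $v_p$ takes integer values, $v_p(b_{i(p-2)})\geq1-i$ for $i\geq1$. Comparing the coefficients of $x^{j(p-2)}$ gives~\eqref{cong}.

At each prime above $p$ at which $d_p(\xi)\neq0$, the exponent of $\mathfrak d_n$ is thus at least $\lfloor n/(p-2)\rfloor$. So, for a suitable $p_0$,
\[
\frac{\log\mathrm N\mathfrak d_n}{[K:\Q]}\geq\sum_{p_0<p\leq n}(1-\theta_p(\xi))\Bigl\lfloor\frac n{p-2}\Bigr\rfloor\log p\ \geq\ n\sum_{p_0<p\leq n}(1-\theta_p(\xi))\frac{\log p}p-O(n).
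\]
This implies~\eqref{growth}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.nahm}]
If the class is torsion, a positive power of $f_{A,z}$ lies in a Habiro ring by \cite[Cor.~1.11]{GSWZ}. The constant term at $q=1$ is non-zero, so extracting a root adds only finitely many primes to the denominators. Thus (a) implies (b).

Conversely, exclude the non-zero exceptions of Theorem~\ref{thm.main} for $\ve=1/2$. Any other non-zero class has $d_p(\xi)\neq0$ for infinitely many $p$. By~\eqref{cong}, the coefficient $a_{p-2}$ is not $p$-integral for almost all of these $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.hyp}]
Suppose that there are infinitely many counterexamples. By the theorem of J{\o}rgensen and Thurston \cite[Chs.~5, 6]{Thurston}, a subsequence consists of arbitrarily long Dehn fillings of one cusped manifold, with distinct volumes. Their Bloch invariants are the sums of the deformed shapes of one ideal triangulation~\cite{NY}, so they have bounded length. They are distinct, because the Bloch invariant determines the volume. This contradicts Theorem~\ref{thm.main}.
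\end{proof}

\section{Examples and computations}

\subsection{A torsion class}

Take $k=2$ and $\xi=[2]$, which is zero in $B_2$. In the proof of Proposition~\ref{prop.formula} we have $\mathbf A=1$, $\mathbf B=0$ and $M(2)=-1/2$. Equation~\eqref{formula} becomes
\[
\sum_{n=1}^{p-1}\frac{2^n}{n^2}+\frac14\Bigl(\sum_{n=1}^{p-1}\frac{2^n}n\Bigr)^2\equiv0\pmod p .
\]
This is Skula's congruence for the square of the Fermat quotient of $2$, proved by Granville~\cite{Granville}.

\subsection{The $4_1$ knot}

Here $\xi=2[z]$ with $z=(1+\sqrt{-3})/2$, and $M=0$. Modulo $5$ we have
\[
\li_2(z)=\frac{z-z^2-z^3+z^4}{z^5-1}=\frac{2-z}{-z}=\sqrt{-3},
\]
so $d_5(\xi)^5=2\sqrt{-3}$. The change of variable $h=\log(1+x)$ alters the cubic coefficient of the series in \cite[Sec.~1.2]{GSWZ} only by a $5$-integral amount. Hence
\[
5a_3\equiv\frac{5\cdot724351}{414720\,(3\sqrt{-3})^3}\equiv-2\sqrt{-3}\pmod5,
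\]
in agreement with~\eqref{cong}.

\subsection{Two families of large degree}

Let $x_n$ be a root of $x^n=x+1$. Then $[-x_n]$ is closed in weight $2$, the $x_n$ are distinct, and $h(x_n)\leq(\log2)/(n-1)$. Proposition~\ref{prop.dense} with $W=X$ shows that $\langle\theta([-x_n])\rangle$ tends to $0$.

In weight $3$ the sum $[z]-[1-z]$ has boundary $[z]\otimes z(1-z)$, so it is closed whenever $z(1-z)$ is a root of unity. Such $z$ have bounded height. The tensor of the family is $z(1-z)\otimes(z\wedge(1-z))$, which is non-zero modulo constants. So $\langle\theta([z]-[1-z])\rangle$ tends to $0$ as the order of the root of unity tends to infinity.

\end{document}
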